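\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{A short proof of the existence theorem for\\ $3$-pyramidal Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Steiner triple system is $3$-pyramidal if some group of its automorphisms fixes three
points and is sharply transitive on the rest. Buratti, Rinaldi and Traetta showed that
such a system of order $v$ exists exactly when $v\equiv7,9,15$ (mod $24$) or
$v\equiv3,19$ (mod $48$). We give a short, self-contained proof. Necessity comes from one
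count of two-coloured blocks and Sylow's theorems. Sufficiency comes from one explicit
construction for each of the five residue classes, with no tables and no appeal to the
existence of cyclic triple systems or of extended Skolem or Langford sequences.
\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} of order $v$, or STS$(v)$, consists of $v$ points and a
collection of $3$-sets of points, called \emph{blocks}, such that each pair of points lies
in just one block. Counting the blocks through a point, and then all the blocks, shows that
a positive order $v$ must be \emph{admissible}, that is, $v\equiv1$ or $3$ (mod $6$).
The standard reference is \cite{CR}.

An STS$(v)$ is \emph{$f$-pyramidal} under a group $G$ of automorphisms if $G$ fixes $f$
points and permutes the remaining $v-f$ sharply transitively. For $f=0$, Peltesohn
\cite{P} showed that a cyclic group will do for every admissible $v\neq9$. For $f=1$,
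Phelps and Rosa \cite{PR} settled the cyclic case, and arbitrary groups were studied in
\cite{B,BBRT}. The case $f=3$ was solved by Buratti, Rinaldi and Traetta \cite{BRT}.
Their result has since been used in work on Kirkman triple systems \cite{BBGRT} and on
$f$-pyramidal systems under abelian groups \cite{CTZ}.

As far as we know, the proof in \cite{BRT} is the only one available. Its non-existence
half analyses the groups of order $16n+8$ with three involutions by means of Burnside's
normal complement theorem. Its constructive half relies on Peltesohn's theorem, on Baker's
theorem on extended Skolem sequences \cite{Ba}, on a theorem of Linek and Mor on extended
Langford sequences \cite{LM}, and on a table of seven small difference families. The
purpose of this note is to show that all of these can be dispensed with.

We start from a basic observation, also made in \cite{BRT}. We regard the STS$(3)$ as
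$3$-pyramidal under the trivial group, so from now on $v>3$.

\begin{lem}\label{inv}
Let an STS$(v)$ be $3$-pyramidal under $G$. Two non-fixed points lie in a block with a
fixed point if and only if an involution of $G$ interchanges them. Moreover, $G$ has
exactly three involutions.
\end{lem}

\begin{proof}
Let $x,y$ be distinct non-fixed points, let $B=\{x,y,z\}$ be their block, and let $t\neq1$
be the element of $G$ with $tx=y$. If $z$ is a fixed point, then $B$ and $tB$ share $y$
and $z$. Hence $tB=B$, so $ty=x$ and $t^2=1$. Conversely, if $t^2=1$, then $B$ and $tB$
share $x$ and $y$. Hence $tz=z$, so $z$ is a fixed point.

The block through two fixed points is $G$-invariant, so it consists of the three fixed
points. For a given $x$, the three blocks joining $x$ to a fixed point therefore supply
exactly three points $y$ as above, and these correspond to the involutions of $G$.
\end{proof}

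The theorem to be proved is the following.

\begin{thm}[Buratti, Rinaldi and Traetta \cite{BRT}]\label{main}
A $3$-pyramidal STS$(v)$ exists if and only if $v\equiv7,9,15\pmod{24}$ or
$v\equiv3,19\pmod{48}$.
\end{thm}

Section 2 recalls how a difference family produces a triple system. In Section 3 we rule
out the other admissible orders. The point there is that the count can be made with a
subgroup of index $2$ in a Sylow $2$-subgroup, so that one need not find a subgroup of
index $2$ in $G$. In Section 4 we give the constructions. We keep the groups chosen in
\cite{BRT} and some of the blocks; each borrowing is noted in the section where it occurs.

\section{Difference families and $3$-pyramidal STSs}

A \emph{difference triple} of a group $G$ is a relation $xy=z$ among three of its
elements; in an additive group it reads $x+y=z$. We say that it \emph{covers} the six
elements $x^{\pm1},y^{\pm1},z^{\pm1}$, counted with multiplicity.

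Let $S$ be a subgroup of $G$ of order $1$ or $3$. A \emph{$(G,S)$-difference family}, or
$(G,S)$-DF, is a set of difference triples which together cover each non-involution of
$G\setminus S$ exactly once, and cover nothing else. This is a special case of Buratti's
notion of a difference family relative to a partial spread, and the next theorem is the
part of \cite[Theorem 2.1]{BRT} that we need. We include its proof.

\begin{thm}\label{DF}
If $G$ has exactly three involutions and there is a $(G,S)$-DF, then there is an
STS$(|G|+3)$ which is $3$-pyramidal under $G$.
\end{thm}

\begin{proof}
Let $t_1,t_2,t_3$ be the involutions. On the set $G\cup\{\infty_1,\infty_2,\infty_3\}$
take as blocks
\begin{itemize}
\item $\{\infty_1,\infty_2,\infty_3\}$;
\item the left cosets of $\{1,t_i\}$ with $\infty_i$ added, for $i=1,2,3$;
\item the left cosets of $S$, if $|S|=3$;
\item the left translates of $\{1,x,z\}$, for each triple $xy=z$ of the family.
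\end{itemize}
Left multiplication by $G$, fixing each $\infty_i$, preserves this collection, and a pair
containing some $\infty_i$ lies in exactly one block.

Now let $a,b\in G$ be distinct and put $d=a^{-1}b$. The pair $\{a,b\}$ lies in one block
of the second kind if $d$ is an involution, in one block of the third kind if $d\in S$,
and in no block of these kinds otherwise. A translate $c\{1,x,z\}$ contains $a$ and $b$
precisely when $(a,b)=(cp,cq)$ for some $p,q\in\{1,x,z\}$. This requires $p^{-1}q=d$, and
then determines $c$. The six quotients $p^{-1}q$ with $p\neq q$ are the elements covered
by $xy=z$. So $\{a,b\}$ lies in as many blocks of the fourth kind as the number of times
$d$ is covered. In every case it lies in exactly one block.
\end{proof}

\begin{ex}\label{small}
The empty set is a $(\Z_2^2,\{0\})$-DF, and it gives a $3$-pyramidal STS$(7)$. The triples
$(1,2)+(1,3)=(2,1)$ and $(1,0)+(0,1)=(1,1)$ form a $(\Z_4^2,\{0\})$-DF, and they give a
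$3$-pyramidal STS$(19)$.
\end{ex}

\section{The ``only if part''}

Both non-existence arguments rest on the following lemma. For $K=G$ it amounts to the
count of differences used in \cite[Section 3]{BRT}. What saves the group theory is that
$K$ may be any subgroup of odd index containing the involutions.

\begin{lem}\label{count}
Let an STS$(v)$ be $3$-pyramidal under $G$. Let $K$ be a subgroup of odd index in $G$
containing all three involutions, and let $L$ be a subgroup of index $2$ in $K$. If $j$ is
the number of involutions outside $L$, then
\[
j\equiv |G|/2 \pmod 4 .
\]
\end{lem}

\begin{proof}
Put $h=|G|/2$. Each $K$-orbit of non-fixed points splits into two $L$-orbits; colour one
of them red and the other blue. There are $h$ points of each colour. The elements of $L$
preserve the colours, and those of $K\setminus L$ interchange them.

We count the $h^2$ red--blue pairs. By Lemma \ref{inv}, such a pair lies in a block with a
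fixed point exactly when it is interchanged by an involution. That involution is unique
and lies in $K\setminus L$. Each of these $j$ involutions interchanges $h$ red--blue
pairs, which accounts for $jh$ pairs.

The other red--blue pairs lie, two to a block, in the red--red--blue blocks and the
red--blue--blue blocks. An element of $K\setminus L$ interchanges these two types, so
there are equally many of each, say $b$. Hence
\[
h(h-j)=4b .
\]
An element of $L$ that stabilizes a red--red--blue block fixes its blue point, and so is
the identity. Thus $|L|$ divides $b$. Since $h=|L|\cdot|G:K|$, dividing by $|L|$ shows
that $4$ divides $|G:K|\,(h-j)$, and $|G:K|$ is odd.
\end{proof}

\begin{thm}\label{non-existence}
No $3$-pyramidal STS$(v)$ exists if
\begin{itemize}
\item[$(i)$] $v\equiv1,13,21\pmod{24}$, or
\item[$(ii)$] $v\equiv27,43\pmod{48}$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that an STS$(v)$ is $3$-pyramidal under $G$, so that $|G|=v-3$.

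\medskip\noindent
Case (i). Here $|G|\equiv2$ (mod $4$). On the non-fixed points each involution acts as a
product of $|G|/2$ transpositions, which is an odd permutation. Apply Lemma \ref{count}
with $K=G$ and with $L$ the subgroup of even permutations. Then $j=3$, so $|G|\equiv6$
(mod $8$). Also, $G$ has exactly three Sylow $2$-subgroups, so $3$ divides $|G|$.
Therefore $v\equiv9$ (mod $24$), a contradiction.

\medskip\noindent
Case (ii). Here $|G|\equiv8$ (mod $16$). The group $G$ acts by conjugation on its three
involutions. The kernel of this action has index dividing $6$, so it has even order and
contains an involution $t$. If $t'$ is a second involution, then $t$ commutes with $t'$,
so $tt'$ is the third (compare \cite[Section 4]{BBGRT}). The subgroup $\{1,t,t',tt'\}$
lies in a Sylow $2$-subgroup $K$, of order $8$. As $K$ has only three involutions, it has
a cyclic subgroup $L$ of order $4$. This contains just one involution, so $j=2$. But
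$|G|/2\equiv0$ (mod $4$), contradicting Lemma \ref{count}.
\end{proof}

\section{The ``if part''}

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$. The only tool we need is
the symmetric pairing of an interval, familiar from Skolem's constructions \cite{Sk}.

\begin{lem}\label{nest}
Let $m\ge0$, and let $I$ and $J$ be intervals of integers, of sizes $m$ and $m+1$ in some
order, such that $[1,m]$, $I$ and $J$ are pairwise disjoint. Let $u$ be the midpoint of
the one of $I$, $J$ that has odd size. Then $([1,m]\cup I\cup J)\setminus\{u\}$ can be
partitioned into triples $\{x,y,z\}$ with $x+y=z$.
\end{lem}

\begin{proof}
In each of $I$ and $J$, pair the first element with the last, the second with the last but
one, and so on. Only $u$ is left unpaired. The differences of the pairs are the positive
terms of $m,m-2,\dots$ in the longer interval and of $m-1,m-3,\dots$ in the shorter one,
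so each element of $[1,m]$ occurs once. Add to each pair its difference.
\end{proof}

We will not try to eliminate the leftover $u$ inside a cyclic group. Instead we cover it
with the help of the other cosets of that group in $G$.

The families (\ref{T}), (\ref{Bose}) and (\ref{AB}) below appear, written as blocks, in
\cite{BRT}, and (\ref{Bose}) goes back to Bose \cite{Bose}. Thus Case (i) is the
construction of \cite{BRT}, and Case (iv) is that of \cite{BRT} with Lemma \ref{nest} in
place of Baker's theorem. Cases (ii), (iii) and (v) are where the constructions differ.
A device similar to the three extra triples of Case (ii) is used in
\cite[Section 3.1]{CTZ} for the group $\Z_2^2\times\Z_{4d}$.

\begin{thm}\label{existence}
A $3$-pyramidal STS$(v)$ exists for each $v>3$ of one of the following forms:
\begin{itemize}
\item[$(i)$] $v=24n+15$;
\item[$(ii)$] $v=24n+7$;
\item[$(iii)$] $v=24n+9$;
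\item[$(iv)$] $v=48n+19$;
\item[$(v)$] $v=48n+3$.
\end{itemize}
\end{thm}

\begin{proof}
In each case we name a group $G$ of order $v-3$ with exactly three involutions and give a
$(G,S)$-DF. Theorem \ref{DF} then applies.

\medskip\noindent
\textbf{Cases (i)--(ii).} Let $G=\Z_2^2\times H$, where $\Z_2^2=\{0,\alpha,\beta,\gamma\}$
and $H$ is abelian of odd order $(v-3)/4$. Let $R$ contain one element from each pair
$\{x,-x\}$ of non-zero elements of $H$. Doubling permutes these pairs, so the triples
\begin{equation}\label{T}
T_x:\quad(\alpha,x)+(\beta,x)=(\gamma,2x),\qquad x\in R,
\end{equation}
cover each non-involution outside $\{0\}\times H$ exactly once. It remains to deal with
$\{0\}\times H$, which we identify with $H$.

\smallskip
In Case (i) let $H=\Z_3\times\Z_{2n+1}$. The triples
\begin{equation}\label{Bose}
(1,-i)+(0,2i)=(1,i),\qquad i\in[1,n],
\end{equation}
cover once each element of $H$ outside $S=\Z_3\times\{0\}$, and we are done.

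\smallskip
In Case (ii) let $H=\Z_{6n+1}$ and let $S$ be trivial. By Example \ref{small} we may
assume that $n\ge1$. Cut $[n+1,3n-1]$ into two intervals of sizes $n-1$ and $n$, putting
the one of odd size first. Its midpoint is $u=\lceil 3n/2\rceil$, and $2u=\pm3n$ in $H$.
Lemma \ref{nest}, with $m=n-1$, gives triples covering once each non-zero element of $H$
except the six distinct elements
\[
\pm n,\quad\pm u,\quad\pm2u .
\]
Define $s,t\in H$ by $s+t=u$ and $s-t=n$. As $u\neq\pm n$ and $u,n\neq0$, we have
$s,t\neq0$ and $s\neq\pm t$. So we may choose $R$ to contain $s$ and $t$. Now replace
$T_s$ and $T_t$ by
\begin{gather*}
(\alpha,s)+(\alpha,t)=(0,u),\qquad(\beta,s)+(\beta,-t)=(0,n),\\
(\gamma,2s)+(\gamma,2t)=(0,2u).
\end{gather*}
These cover what $T_s$ and $T_t$ covered, together with the six missing elements.

\medskip\noindent
\textbf{Case (iii).} Let $G=\D_6\times\Z_{4n+1}$, where $\D_6$ is the dihedral group of
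order $6$, written multiplicatively. Let $\sigma_1,\sigma_2,\sigma_3$ be its involutions,
put $\rho=\sigma_1\sigma_2$, and let $S=\langle\rho\rangle\times\{0\}$. We must cover the
elements whose second coordinate is non-zero. Take the triples
\begin{align*}
(\sigma_1,\,i)\,(\sigma_2,\,i-2n-1)&=(\rho,\,2i-2n-1), && i\in[1,2n],\\
(\rho,\,-2i)\,(1,\,4i)&=(\rho,\,2i), && i\in[1,n],\\
(\sigma_3,\,2i-1)\,(\sigma_3,\,2i)&=(1,\,4i-1), && i\in[1,n].
\end{align*}
Each of $\sigma_1,\sigma_2,\sigma_3$ appears with the second coordinates $[1,2n]$ or their
negatives. So each $(\sigma_r,x)$ with $x\neq0$ is covered once.

The element $\rho$ appears with the odd integers of $[-2n,2n]$ in the first line, and with
the non-zero even ones in the second. So each $(\rho^{\pm1},x)$ with $x\neq0$ is covered
once.

Finally, the elements $(1,x)$ that are covered have $x=\pm4i$ or $x=\pm(4i-1)$, with
$i\in[1,n]$. Modulo $4n+1$ these values are $4i$, $4(n-i)+1$, $4i-1$ and $4(n-i)+2$, and
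they run through $[1,4n]$ once.

\medskip\noindent
\textbf{Cases (iv)--(v).} Let $G=\Z_4\times\Z_{4k}$, where $k=(v-3)/16$. Up to sign, the
elements of order greater than $2$ are the $(1,x)$ with $x\in\Z_{4k}$, and the $(2,d)$
and $(0,d)$ with $d\in[1,2k-1]$. Take the triples
\begin{equation}\label{AB}
\begin{aligned}
A_i:&\quad(1,\,i)+(1,\,2k+i)=(2,\,2k+2i), && i\in[1,k-1],\\
B_i:&\quad(1,\,k+i)+(1,\,3k+i-1)=(2,\,2i-1), && i\in[1,k].
\end{aligned}
\end{equation}
The summands $(1,x)$ have $x$ running through $[1,k-1]$, $[2k+1,3k-1]$, $[k+1,2k]$ and
$[3k,4k-1]$, so only $x=0$ and $x=k$ are missed. Since $(2,2k+2i)=-(2,2k-2i)$, the $A_i$
cover the $(2,d)$ with $d$ even, and the $B_i$ cover those with $d$ odd. Up to sign, what
remains is
\[
(1,0),\qquad(1,k),\qquad(0,d)\ \text{ for } d\in[1,2k-1].
\]

In Case (iv) we have $k=3n+1$, and $S$ is trivial. Apply Lemma \ref{nest} with $m=2n$,
$I=[2n+1,4n+1]$ and $J=[4n+2,6n+1]$. The midpoint of $I$ is $k$, so we obtain triples
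covering every $(0,d)$ in the list except $(0,k)$. The triple
\[
(1,0)+(0,k)=(1,k)
\]
completes the family.

\smallskip
In Case (v) we have $k=3n$ with $n\ge1$, and we let $S=\{(0,0),\pm(0,4n)\}$. Apply Lemma
\ref{nest} with $m=2n-1$, $I=[2n,4n-1]$ and $J=[4n+1,6n-1]$. The midpoint of $J$ is $5n$,
so we obtain triples covering every $(0,d)$ in the list except $(0,4n)$, which lies in
$S$, and $(0,5n)$. Now replace $A_{2n}$, which reads $(1,2n)+(1,8n)=-(2,2n)$, by
\[
(1,0)+(1,2n)=(2,2n),\qquad(1,3n)+(0,5n)=(1,8n).
\]
These cover what $A_{2n}$ covered, together with the missing elements $\pm(1,0)$,
$\pm(1,3n)$ and $\pm(0,5n)$.
\end{proof}

\section{Conclusion}

Every admissible $v>3$ falls under either Theorem \ref{non-existence} or Theorem
\ref{existence}, so Theorem \ref{main} is proved. The table shows how each class was
decided.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|l|}
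\hline
$v$ & Existence & Obstruction or group\\
\hline
$24n+1,\ 24n+13,\ 24n+21$ & No & Lemma \ref{count} with $K=G$; Sylow\\
$48n+27,\ 48n+43$ & No & Lemma \ref{count} with $|K|=8$\\
\hline
$24n+15$ & Yes & $\Z_2^2\times\Z_3\times\Z_{2n+1}$\\
$24n+7$ & Yes & $\Z_2^2\times\Z_{6n+1}$\\
$24n+9$ & Yes & $\D_6\times\Z_{4n+1}$\\
$48n+19$ & Yes & $\Z_4\times\Z_{12n+4}$\\
$48n+3$, \ $n\ge1$ & Yes & $\Z_4\times\Z_{12n}$\\
\hline
\end{tabular}
\end{center}

The group is abelian except when $v\equiv9$ (mod $24$). In that class it cannot be, since
an abelian group of twice odd order has a single involution. So the argument also recovers
the spectrum for abelian groups given in \cite{BRT}.

\end{document}
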